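# Estimating Differential Graphical Models with Fewer Samples than Variables: Minimax Rates and a Square-Root Barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

A differential network is the difference between the precision matrices of two Gaussian populations. Direct estimators aim to recover it when the individual networks are dense, contain hubs, or are confounded by latent variables. We determine how many observations this takes when the individual networks are only assumed to be well conditioned. Suppose there are $d$ variables and $n$ observations per group, and the difference has at most $s\le d^{3/2}$ nonzero entries and Frobenius norm at most $F\le\min(s,d)^{1/2}$. We prove that the minimax squared error is of order
$$
\min\Big\{F^2,\ \frac{s\log d}{n}\Big(1+\frac{F^2}{n}\Big)\Big\},
$$
and that a convex program attains it. For $n\le d$, a latent component of rank $r$ adds a term of order $r$. Thus nearly $n^2$ changed edges can be estimated from $n$ observations. On the other hand, recovering a difference of degree one with constant edge weights can require $(d\log d)^{1/2}$ observations, whereas a single network of this kind requires $\log d$. We also find the sample complexity of recovering most changed edges up to constants, and of recovering all of them up to a logarithmic factor.

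## 1 Introduction

The zeros of a Gaussian precision matrix describe which pairs of variables are conditionally independent. In case-control studies of brain connectivity or gene regulation, the object of interest is often the change in this matrix between two groups. Zhao, Cai and Li (2014) proposed to estimate the change directly. The appeal of this approach is that a simple change may be learnable even when neither network is.

Na, Kolar and Koyejo (2019) extended direct estimation to latent variable models, where the change is a sparse matrix plus a low-rank matrix. Their guarantees require $n\gtrsim d\log d$. They left open the high-dimensional case, as well as inference under conditions on the difference alone. Even without latent variables, the existing guarantees for unstructured networks that we know of need more observations than there are changed edges. They therefore say nothing for $n<d$ when every node changes a few of its connections.

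This paper characterizes the sample size that direct estimation needs. The answer involves the Frobenius norm $F$ of the change. If its nonzero entries have magnitude at least $\theta$, then
$$
n^\star(\theta,F)=\frac{\log d}{\theta^2}+\frac{F(\log d)^{1/2}}{\theta}\tag{1}
$$
observations are necessary and sufficient, up to constants, to recover all but a small fixed fraction of them. The first term is the usual cost of graph selection. The second is the cost of not knowing the network shared by the two groups. Two shared hub nodes already create a cost of order $d^{1/2}$.

We give a two-stage algorithm. The first stage is a convex program with minimax optimal error. The second recovers the support exactly, at the price of one logarithmic factor in the sample size. Both stages allow latent variables and $n\ll d$.

## 2 Background

### 2.1 Notations

For a matrix $A$, we write $|A|_0$ for the number of nonzero entries and $|A|_1,|A|_\infty$ for the entrywise norms. The induced norms are $\|A\|_1,\|A\|_2,\|A\|_\infty$, the Frobenius norm is $\|A\|_F$, and the singular values are $\sigma_i(A)$. We set $\langle A,B\rangle=\operatorname{tr}(A^\top B)$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. For a random variable, $\|Z\|_{L^p}=(\mathbb E|Z|^p)^{1/p}$. A symmetric matrix is a *matching* if it has zero diagonal and at most one nonzero entry in each row.

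A number $M>1$ is fixed throughout. Positive constants $c,C$ depend only on $M$ and may change between appearances. We assume that $d$ exceeds such a constant.

### 2.2 Preliminaries and related work

We observe independent vectors $X_1,\dots,X_n\sim N(0,\Sigma_X)$ and $Y_1,\dots,Y_n\sim N(0,\Sigma_Y)$ in $\mathbb R^d$. With $\Omega_X=\Sigma_X^{-1}$ and $\Omega_Y=\Sigma_Y^{-1}$, the differential network is
$$
\Delta^\star=\Omega_X-\Omega_Y=S^\star+R^\star .
$$
Here $S^\star$ is sparse and $R^\star$ is the low-rank contribution of latent variables. Both are symmetric and may be indefinite. Unknown means can be removed by an orthogonal transformation at the cost of one observation. For unequal sample sizes, our upper bounds hold with the smaller size and our lower bounds with the larger.

For $R^\star=0$ and $s=|\Delta^\star|_0$, direct estimators were analyzed by Zhao et al. (2014), Xu and Gu (2016), Yuan et al. (2017) and Liu et al. (2017). Two later results are closest to ours. Cai and Zhang (2021, Theorem 4.1) obtained squared error $s\log d/n$, assuming bounded $\|\Delta^\star\|_F$ and $n\gtrsim s\log d$. Zhao, Ma and Kolar (2024) established minimax optimality for bounded $|\Delta^\star|_1$, with an upper bound that assumes $n\gg s^2\log d$. We remove both kinds of restriction and show that the rate changes without them. A lower bound of the form $\theta^{-2}\log d$, the first term of (1), appears in Gangrade, Nazer and Saligrama (2017).

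Several ideas in our proofs come from other problems. Dasarathy et al. (2015) recovered matrices with few nonzero entries per row and column from noiseless two-sided sketches of side about $d^{1/2}\log d$, using designed sketching matrices. Our rounding argument adapts Maurey's empirical method and the transfer principle of Oliveira (2016). The second stage uses the concave penalty of Zhang (2010), side constraints as in Loh and Wainwright (2015), and the familiar device of drawing a fresh sample at each step. The rate $d^{1/2}/n$ is known for the signal strength of a dense regression (Ingster, Tsybakov and Verzelen, 2010; Kong and Valiant, 2018). Our lower bounds hide a whole graph in quantities of that type.

## 3 Methodology

### 3.1 Empirical loss

Let $\hat\Sigma_X=n^{-1}\sum_iX_iX_i^\top$ and define $\hat\Sigma_Y$ likewise. We use the quadratic loss of Xu and Gu (2016) and Yuan et al. (2017), over all $d\times d$ matrices:
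$$
\mathcal L_n(A)=\tfrac12Q(A)-\langle A,\hat\Sigma_Y-\hat\Sigma_X\rangle,\qquad Q(A)=\operatorname{tr}(A^\top\hat\Sigma_XA\hat\Sigma_Y).
$$
Put $E_X=\hat\Sigma_X-\Sigma_X$, $E_Y=\hat\Sigma_Y-\Sigma_Y$, $\mathcal H(A)=\Sigma_XA\Sigma_Y$ and $\mathcal N(A)=\hat\Sigma_XA\hat\Sigma_Y-\mathcal H(A)$. Since $\mathcal H(\Delta^\star)=\Sigma_Y-\Sigma_X$,
$$
\nabla\mathcal L_n(A)=\mathcal H(A-\Delta^\star)+\xi(A),\qquad \xi(A)=\mathcal N(A)+E_X-E_Y.\tag{2}
$$
When $s>n$, the form $Q$ vanishes on some $s$-sparse matrices, for example ones supported in a single column. The usual restricted eigenvalue condition therefore fails. Bounding the spectral norm restores enough curvature.

### 3.2 Two-stage algorithm

**Stage I.** Given $F$ and $\lambda$, compute
$$
\hat S\in\arg\min\big\{\mathcal L_n(A)+\lambda|A|_1:\ \|A\|_2\le M,\ \|A\|_F\le F\big\}.
$$
This program has no low-rank variable and inverts no sample covariance matrix.

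**Stage II.** Given $\theta$ and $T$, split each sample into blocks $0,\dots,T$ of size $b$. Let $A_0$ be the Stage I estimator from block $0$ with $\lambda=\theta$, and let $\mathcal L^{(t)}$ be the loss on block $t$. Set
$$
\eta=M^{-2},\quad\kappa=M^{-4},\quad\nu=\kappa/8,\quad\tau=\nu\theta/2,\quad \pi(x)=\int_0^{|x|}(\tau-\nu u)_+\,du,
$$
$$
\mathcal K=\{A:\ \|A\|_F\le2F,\ \|A\|_1\vee\|A\|_\infty\le2M^2/\theta\}.
$$
For $t=1,\dots,T$, compute
$$
B_t=A_{t-1}-\eta\nabla\mathcal L^{(t)}(A_{t-1}),\qquad
A_t=\arg\min_{A\in\mathcal K}\Big\{\tfrac12\|A-B_t\|_F^2+\sum_{i,j}\pi(A_{ij})\Big\}.
$$
Output the signs of the entries of $A_T$, after setting to zero those of magnitude at most $\theta/2$.

Each minimization in Stage II is strongly convex because $\nu<1$. The procedure thus solves $T+1$ convex programs of polynomial size.

## 4 Theoretical analysis

**Assumption 1.** The eigenvalues of $\Sigma_X$ and $\Sigma_Y$ lie in $[1/M,M]$.

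**Assumption 2.** We have $|S^\star|_0\le s$, $\|S^\star\|_F\le F$, $\|S^\star\|_2\le M$ and $\operatorname{rank}(R^\star)\le r$, where $s\ge1$.

If $R^\star=0$, the bound on $\|S^\star\|_2$ follows from Assumption 1. In general the two assumptions give $\|R^\star\|_F^2\le4M^2r$. Define
$$
\epsilon_n=\Big(\frac{\log d}{n}\Big)^{1/2}+\frac{F(\log d)^{1/2}}{n},\qquad \rho=|\Sigma_XR^\star\Sigma_Y|_\infty .
$$

**Theorem 1 (Error of Stage I).** *Suppose Assumptions 1 and 2 hold, $n\ge C\log d$ and $\lambda\ge C\epsilon_n$. With probability at least $1-2/d^2$,*
$$
\|\hat S-S^\star\|_F^2\le C\big(s\lambda^2+\|R^\star\|_F^2\big).
$$
*If also $\lambda\ge C\rho$, the term $\|R^\star\|_F^2$ can be dropped.*

No relation between $n$ and $s$ is assumed, and the first bound needs no incoherence. Under the $\beta$-incoherence condition of Na et al. (2019), $|R^\star|_\infty\le\beta r\|R^\star\|_2/d$, so
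$$
\rho\le C\|\Sigma_X\|_1\|\Sigma_Y\|_1\,\beta r/d.\tag{3}
$$
These two covariance norms also enter their bounds. If the norms are bounded and $\beta r\lesssim d^{1/2}$, then $\rho\lesssim\epsilon_n$ for all $n\le d$. The latent variables then leave our bound for $S^\star$ unchanged.

**Theorem 2 (Support recovery).** *Suppose Assumptions 1 and 2 hold, and every nonzero entry of $S^\star$ has magnitude at least $\theta$, where $\theta\le F\wedge M$. Suppose $s^{1/2}\rho\le c\theta$ and $b\ge Cn^\star(\theta,F)$. With probability at least $1-e^{-cT}-2(T+1)/d^2$, the output of Stage II differs from $\operatorname{sign}(S^\star)$ in at most $Cse^{-cT}$ entries.*

A constant $T$ recovers all but any fixed fraction of the support. Taking $T\asymp\log(2s)$ gives exact recovery from $O\{n^\star\log(2s)\}$ observations. No irrepresentability condition is involved, and the support may contain hubs.

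Next we show that these guarantees are optimal.

**Theorem 3 (Minimax rate).** *Let $2\le s\le d^{3/2}$, $0<F^2\le s\wedge d$ and $0\le r\le d/2$. Let $n\ge1$, with $n\le d$ if $r>0$. Put*
$$
\Psi=\min\Big\{F^2,\ \frac{s\log d}{n}\Big(1+\frac{F^2}{n}\Big)\Big\}+r.
$$
*(a) One of the estimators $\hat\Delta=\hat S$ with $\lambda=C\epsilon_n$, or $\hat\Delta=0$, satisfies $\|\hat\Delta-\Delta^\star\|_F^2\le C\Psi$ with probability at least $1-2/d^2$ in every model obeying Assumptions 1 and 2.*

*(b) For every estimator there is such a model in which $\|\hat\Delta-\Delta^\star\|_F^2\ge c\Psi$ with probability at least $1/2$.*

The condition on $F$ loses only a constant, since $\|S^\star\|_F^2\le M^2(s\wedge d)$ always holds. For example, suppose that $\Delta^\star$ has at most $k\le d^{1/2}$ nonzero entries per row. The models constructed for $s=kd$ and $r=0$ have this property, so the minimax rate for $d^{-1}\|\hat\Delta-\Delta^\star\|_F^2$ is
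$$
1\wedge\Big(\frac{k\log d}{n}+\frac{kd\log d}{n^2}\Big).
$$
Consistent estimation is possible exactly when $n\gg(kd\log d)^{1/2}$.

**Theorem 4 (Necessary sample sizes).** *The following statements hold within the models obeying Assumption 1.*

*(a) Let $0<\theta\le c$, $2\theta\le F\le d^{1/2}$ and $n\le cn^\star(\theta,F)$. For every support estimator there is a model in which it misclassifies at least $|\Delta^\star|_0/6$ entries with probability at least $1/2$. In this model $\Delta^\star$ is a nonzero matching, $\|\Delta^\star\|_F\le F$, and all nonzero entries have magnitude at least $\theta$.*

*(b) Let $n\le cd$. There is a family of models in which $\Delta^\star$ is a matching, only the edge $\{1,2\}$ of $\Delta^\star$ is unknown, and the graph of each group is a matching plus two hubs. Under some member of the family, any given estimator of $\Delta^\star_{12}$ errs by at least $c(1\wedge d^{1/2}/n)$ with probability at least $1/8$.*

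*(c) Let $n\le cd^{1/2}$. For every estimator of $S^\star_{12}$ there is a model in which it errs by at least $c$ with probability at least $1/8$. This model obeys Assumption 2 with $s=4$ and $F=r=1$, and has $|R^\star|_\infty\le1/d$.*

Part (a) and Theorem 2 establish (1). Part (b) limits any answer to the inference question of Na et al. (2019). When $1\ll n\ll d$, no bound on the degree of $\Delta^\star$ yields uniformly valid 95% confidence intervals of length $O(n^{-1/2})$. Part (c) explains why our latent variable condition concerns $\rho$. Incoherence of $R^\star$ alone would not give the second bound of Theorem 1.

## 5 Discussion

Direct estimation does not make the shared network irrelevant. The marginal dependence between two hubs involves an inner product of their connection vectors, weighted by the network among their neighbours. If that network changes, the inner product no longer cancels between the groups. It can then be mistaken for a changed edge between the hubs. The factor $1+F^2/n$ is the worst-case cost of this effect.

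A factor $\log(2s)$ remains between our upper and lower bounds for exact support recovery. We have not determined whether it is necessary. The algorithms take $M$ and $F$ as inputs, and Stage II also takes $\theta$, which must bound the nonzero diagonal entries as well. Finally, the lower bounds allow large $\|\Sigma_X\|_1$ and $\|\Sigma_Y\|_1$, so faster rates may hold when these norms are bounded.

## References

- Cai, T. T. and Zhang, L. (2021). A convex optimization approach to high-dimensional sparse quadratic discriminant analysis. *Ann. Statist.* 49. arXiv:1912.02872.
- Dasarathy, G., Shah, P., Bhaskar, B. N. and Nowak, R. (2015). Sketching sparse matrices, covariances, and graphs via tensor products. *IEEE Trans. Inform. Theory* 61.
- Gangrade, A., Nazer, B. and Saligrama, V. (2017). Lower bounds for two-sample structural change detection in Ising and Gaussian models. arXiv:1710.10366.
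- Ingster, Y., Tsybakov, A. and Verzelen, N. (2010). Detection boundary in sparse regression. *Electron. J. Stat.* 4.
- Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *NeurIPS*.
- Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.
- Liu, S., Suzuki, T., Relator, R., Sese, J., Sugiyama, M. and Fukumizu, K. (2017). Support consistency of direct sparse-change learning in Markov networks. *Ann. Statist.* 45.
- Loh, P.-L. and Wainwright, M. J. (2015). Regularized M-estimators with nonconvexity. *J. Mach. Learn. Res.* 16.
- Marcus, A., Spielman, D. and Srivastava, N. (2015). Interlacing families I: Bipartite Ramanujan graphs of all degrees. *Ann. of Math.* 182.
- Na, S., Kolar, M. and Koyejo, O. (2019). Estimating differential latent variable graphical models with applications to brain connectivity. arXiv:1909.05892.
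- Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166.
- Pajor, A. (1998). Metric entropy of the Grassmann manifold. In *Convex Geometric Analysis*, MSRI Publications 34.
- Tropp, J. A. (2012). A comparison principle for functions of a uniformly random subspace. *Probab. Theory Related Fields* 153.
- Xu, P. and Gu, Q. (2016). Semiparametric differential graph models. *NeurIPS*.
- Yuan, H., Xi, R., Chen, C. and Deng, M. (2017). Differential network analysis via lasso penalized D-trace loss. *Biometrika* 104.
- Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave penalty. *Ann. Statist.* 38.
- Zhao, B., Ma, C. and Kolar, M. (2024). Trans-Glasso: A transfer learning approach to precision matrix estimation. arXiv:2411.15624.
- Zhao, S. D., Cai, T. T. and Li, H. (2014). Direct estimation of differential networks. *Biometrika* 101.

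# Supplementary material

## A Main Lemmas

The lemmas below are proved in §B and combined in §C. The standard facts (D1)–(D5) are stated in §D. The first two lemmas control the gradient and curvature of the loss under Assumption 1.

**Lemma A.1 (Gradient noise).** *For fixed matrices $A,W$ and $2\le p\le n$,*
$$
\|\langle W,\mathcal N(A)\rangle\|_{L^p}\le C\sqrt{\frac pn}\Big(\|W\Sigma_YA^\top\|_F+\|A^\top\Sigma_XW\|_F\Big)+C\|W\|_F\frac{\sqrt p\,\|A\|_F+p\|A\|_2}{n}.
$$
*The same bound holds for $\xi(A)$ after adding $C(p/n)^{1/2}\|W\|_F$.*

**Lemma A.2 (Restricted strong convexity).** *Let $n\ge C\log d$. With probability at least $1-1/d^2$, every $A$ with $\|A\|_2\le2M$ and $\|A\|_F\le2F$ satisfies*
$$
Q(A)\ge c\|A\|_F^2-C\epsilon_n|A|_1 .
$$

For Stage II, let $\mathcal P$ set to zero the entries outside the support of $S^\star$. Define oracle iterates, and their distance from the actual iterates, by
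$$
\bar A_0=S^\star,\qquad \bar B_t=\bar A_{t-1}-\eta\nabla\mathcal L^{(t)}(\bar A_{t-1}),\qquad \bar A_t=\mathcal P\bar B_t,\qquad D_t=A_t-\bar A_t .
$$

**Lemma A.3 (Oracle iterates).** *Under the conditions of Theorem 2, for each $t\ge1$ we have $|\bar B_t-S^\star|_\infty\le\tau/2$ with probability at least $1-d^{-6}$.*

**Lemma A.4 (One-step contraction).** *Under the conditions of Theorem 2, let $\mathcal E_0$ be any event determined by block $0$. There are events $\mathcal E_0\supseteq\mathcal E_1\supseteq\cdots$ such that $\Pr(\mathcal E_{t-1}\setminus\mathcal E_t)\le2d^{-6}$ and*
$$
\mathbb E\big(\|D_t\|_F^2\mathbf 1_{\mathcal E_t}\big)\le(1-\kappa/4)\,\mathbb E\big(\|D_{t-1}\|_F^2\mathbf 1_{\mathcal E_{t-1}}\big).
$$

For the lower bounds, let $K\succeq0$ be $m\times m$ and let $L$ be $m\times q$ with $LL^\top=K$. Write $P_K$ for the law of $(L+Z)O$, where $Z$ is standard Gaussian and $O$ is an independent Haar orthogonal matrix. This is also the law of $LO+Z$. It depends on $L$ only through $K$.

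**Lemma A.5 (Randomly rotated means).** *If $q\ge2m$ and $K\succeq K_0\succeq0$, then*
$$
\int(dP_K/dP_{K_0})^2\,dP_{K_0}\le\exp\big(3\|K-K_0\|_F^2/q\big).
$$

**Lemma A.6 (Hiding a graph).** *There is a constant $a\in(0,1/2]$ with the following property. Let $0<\delta,\mu\le a$, $q\ge4n\vee j$ and $d_1+2q\le d$. Let $\mathcal G$ be a finite set of symmetric $d_1\times d_1$ matrices with zero diagonal. Suppose each $G\in\mathcal G$ has $\|G\|_2\le\mu$ and is supported on $J\times J$ for some set $J=J(G)$ of size $j$.*

*Then for each $G$ there is a prior on models obeying Assumption 1, all of which have*
$$
\Delta^\star=\operatorname{diag}(\tilde\delta G,\,-2\delta\Pi,\,0),\qquad\tilde\delta=2\delta/(1-\delta^2),
$$
*where $\Pi$ is the adjacency matrix of a fixed perfect matching on $2q$ nodes. Averaged over these priors and over $G\in\mathcal G$, any procedure identifies $G$ with probability at most*
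$$
\tfrac18+|\mathcal G|^{-1/2}\exp(C\mu^2n^2j/q).
$$

**Lemma A.7 (Packing).** *Take integers $1\le k\le2d^{1/2}$ and $1\le\ell\le\ell'=\lfloor d/(16k)\rfloor$, with $k=1$ or $\ell=\ell'$. Put $N=k^2\ell$. There is a set $\mathcal A$ of signed adjacency matrices on at most $d/8$ nodes with $\log|\mathcal A|\ge cN\log d$. Each has $N$ edges, $2k\ell$ non-isolated nodes, degree at most $k$ and spectral norm at most $2k^{1/2}$. Any two supports differ in more than $2N$ entries.*

## B Proofs of Main Lemmas

### B.1 Proof of Lemma A.1

By (D1), for a fixed matrix $B$ and $2\le p\le n$,
$$
\|\langle E_X,B\rangle\|_{L^p}\vee\|\langle E_Y,B\rangle\|_{L^p}\le C(p/n)^{1/2}\|B\|_F.\tag{B.1}
$$
We have
$$
\langle W,\mathcal N(A)\rangle=\langle E_X,W\Sigma_YA^\top\rangle+\langle E_Y,A^\top\Sigma_XW\rangle+\langle E_X,WE_YA^\top\rangle .
$$
Inequality (B.1) handles the first two terms and the additional terms in $\xi$. Applying it to the third term conditionally on the second sample, it remains to show
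$$
\big\|\|WE_YA^\top\|_F\big\|_{L^p}\le Cn^{-1/2}\|W\|_F\big(\|A\|_F+\sqrt p\,\|A\|_2\big).\tag{B.2}
$$
Let $Y$ be the $n\times d$ data matrix and $\tilde Y$ an independent copy. Then $U=(Y+\tilde Y)/\sqrt2$ and $V=(Y-\tilde Y)/\sqrt2$ are independent copies of $Y$, and $Y^\top Y-\tilde Y^\top\tilde Y=U^\top V+V^\top U$. By Jensen's inequality, the left side of (B.2) is at most $2/n$ times the $L^p$ norm of $\|WU^\top VA^\top\|_F$.

Given $U$, (D2) bounds this norm by $C\|WU^\top\|_F(\|A\|_F+\sqrt p\|A\|_2)$. A second use of (D2) bounds the $L^p$ norm of $\|WU^\top\|_F$ by $C(\sqrt n+\sqrt p)\|W\|_F$. This proves (B.2). ∎

### B.2 Proof of Lemma A.2

Define
$$
\psi_u(B)=\Big\{\sum_i(\sigma_i(B)\wedge u)^2\Big\}^{1/2},\qquad \phi(B)=\psi_{2M}(B)\wedge2F.
$$
The vector of singular values is 1-Lipschitz in Frobenius norm, and hence so are $\psi_u$ and $\phi$. For the matrices in the lemma, $\phi(A)=\|A\|_F$.

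**Step 1: a fixed matrix.** We claim that, for $B\ne0$,
$$
\Pr\{Q(B)<c_1\phi(B)^2\}\le2\exp\{-c\,\phi(B)^2\epsilon_n^{-2}\log d\}.\tag{B.3}
$$
Let $\alpha_i=\sigma_i(\Sigma_X^{1/2}B\Sigma_Y^{1/2})\ge\sigma_i(B)/M$. By rotation invariance, $n^2Q(B)$ has the law of $\|Z_1\operatorname{diag}(\alpha)Z_2^\top\|_F^2$, where $Z_1,Z_2$ are independent $n\times d$ standard Gaussian matrices. Conditioning on $Z_2$ shows that this has the law of
$$
\operatorname{tr}\{\Gamma Z_2\operatorname{diag}(\alpha)^2Z_2^\top\Gamma^\top\},
$$
where $\Gamma$ is an independent $n\times n$ standard Gaussian matrix. Now condition on $\Gamma$ and put $\gamma_l=\sigma_l(\Gamma/\sqrt n)$. Then $nQ(B)$ has the law of $\sum_{i,l}\alpha_i^2\gamma_l^2z_{il}^2$, with independent standard normal $z_{il}$.

With probability at least $1/2$, $\|\Gamma\|_F\ge n/2$ and $\|\Gamma\|_2\le3\sqrt n$. So $\psi_1(\Gamma/\sqrt n)$ has mean at least $\sqrt n/12$. It is $n^{-1/2}$-Lipschitz in $\Gamma$, so by (D2) it exceeds $\sqrt n/24$ except with probability $e^{-cn^2}$.

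On that event the weights $(\alpha_i\wedge1)^2(\gamma_l\wedge1)^2$ lie in $[0,1]$ and sum to at least $cn\phi(B)^2$. By (D1),
$$
\Pr\{Q(B)<c_1\phi(B)^2\}\le e^{-cn^2}+e^{-cn\phi(B)^2}.
$$
Since $n\ge\epsilon_n^{-2}\log d$, $n^2\ge F^2\epsilon_n^{-2}\log d$ and $\phi\le2F$, this gives (B.3).

**Step 2: a lattice.** There are at most $(2d^2)^m$ matrices $B\in\epsilon_n\mathbb Z^{d\times d}$ with $|B|_1=m\epsilon_n$. For one of them, consider
$$
Q(B)\ge c_1\phi(B)^2-C_1\epsilon_n|B|_1.\tag{B.4}
$$
This is automatic if $c_1\phi(B)^2\le C_1m\epsilon_n^2$. Otherwise, by (B.3), it fails with probability at most $2d^{-cC_1m}$. Take $C_1$ large and sum over $m\ge1$. Then (B.4) holds on the whole lattice except with probability $1/(2d^2)$. By (D1), all diagonal entries of $\hat\Sigma_X,\hat\Sigma_Y$ are at most $2M$, except with probability $1/(2d^2)$.

**Step 3: rounding.** Fix data for which both events hold. Round the entries of $A$ independently and without bias to adjacent points of $\epsilon_n\mathbb Z$, obtaining $B$. Expectations now refer to the rounding. We have $\mathbb E|B|_1=|A|_1$ and $\operatorname{var}(B_{ij})\le\epsilon_n|A_{ij}|$. Therefore
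$$
\mathbb EQ(B)=Q(A)+\sum_{i,j}\operatorname{var}(B_{ij})(\hat\Sigma_X)_{ii}(\hat\Sigma_Y)_{jj}\le Q(A)+4M^2\epsilon_n|A|_1,
$$
$$
\mathbb E\phi(B)^2\ge\tfrac12\phi(A)^2-\mathbb E\|B-A\|_F^2\ge\tfrac12\|A\|_F^2-\epsilon_n|A|_1 .
$$
Taking expectations in (B.4) completes the proof. ∎

### B.3 Proof of Lemma A.3

In this proof and the next, the constants in Theorem 2 are chosen so that $\epsilon_b\vee s^{1/2}\rho\le\zeta\theta$ for a sufficiently small $\zeta$. The constants $C$ do not depend on $\zeta$.

We may assume $s\le F^2/\theta^2$. Every row and column of $S^\star$ has Euclidean norm at most $M$. It therefore has at most $k=M^2/\theta^2$ nonzero entries and $\ell_1$ norm at most $M^2/\theta$. With $p=\lceil8\log d\rceil\le b$,
$$
\sqrt{p/b}+F\sqrt p/b\le C\zeta\theta,\qquad \sqrt{kp/b}+\sqrt{sp}/b\le C\zeta.\tag{B.5}
$$
Write $\mathcal N_t,\xi_t$ for the noise operators of block $t$. The operator $\mathcal H$ is self-adjoint with spectrum in $[M^{-2},M^2]$, so $I-\eta\mathcal H$ has norm at most $1-\kappa$.

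Let $\Theta_t=\bar A_t-S^\star$ and $\omega_t=\sup_{\|W\|_F\le1}\|\langle W,\Theta_t\rangle\|_{L^p}$. Fix $W$ with $\|W\|_F\le1$. Entry $(l,i)$ of $W\Sigma_Y\Theta_t^\top$ is a linear functional of $\Theta_t$, and its squared $L^p$ norm is at most
$$
\omega_t^2\sum_{j:\,S^\star_{ij}\ne0}(W\Sigma_Y)_{lj}^2 .
$$
Sum over $(l,i)$ using the triangle inequality in $L^{p/2}$. Each $j$ occurs for at most $k$ values of $i$, so
$$
\big\|\|W\Sigma_Y\Theta_t^\top\|_F\big\|_{L^p}\le M\sqrt k\,\omega_t .
$$
The same bound holds for $\Theta_t^\top\Sigma_XW$. Similarly, and using $\|\Theta_t\|_2\le k|\Theta_t|_\infty$,
$$
\big\|\|\Theta_t\|_F\big\|_{L^p}\le\sqrt s\,\omega_t,\qquad
\big\|\|\Theta_t\|_2\big\|_{L^p}\le kd^{2/p}\omega_t\le Ck\omega_t .
$$
Block $t$ is independent of $\bar A_{t-1}=S^\star+\Theta_{t-1}$. Applying Lemma A.1 conditionally and then (B.5) gives
$$
\|\langle W,\xi_t(\bar A_{t-1})\rangle\|_{L^p}\le C\zeta(\theta+\omega_{t-1}).
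$$
By (2),
$$
\bar B_t-S^\star=(I-\eta\mathcal H)\Theta_{t-1}+\eta\mathcal H(R^\star)-\eta\xi_t(\bar A_{t-1}).
$$
If also $|W|_0\le s$, then $|\langle W,\mathcal H(R^\star)\rangle|\le s^{1/2}\rho$. For small $\zeta$ we obtain
$$
\|\langle W,\bar B_t-S^\star\rangle\|_{L^p}\le(1-\kappa/2)\omega_{t-1}+C\zeta\theta.\tag{B.6}
$$
Applying (B.6) to $\mathcal PW$ bounds $\omega_t$. Since $\omega_0=0$, we get $\omega_t\le C\zeta\theta$ for all $t$. Now take $W=e_ie_j^\top$. By Markov's inequality, each entry of $\bar B_t-S^\star$ has magnitude at most $C\zeta\theta\le\tau/2$, except with probability $e^{-p}\le d^{-8}$. A union bound finishes the proof. ∎

### B.4 Proof of Lemma A.4

Let $u_j=\|D_{t-1}\Sigma_Ye_j\|_2$ and $v_i=\|D_{t-1}^\top\Sigma_Xe_i\|_2$. Define $\mathcal E_t$ as the part of $\mathcal E_{t-1}$ on which $|\bar B_t-S^\star|_\infty\le\tau/2$ and
$$
|\mathcal N_t(D_{t-1})_{ij}|\le C\zeta\theta(u_j+v_i+1)\quad\text{for all }i,j.\tag{B.7}
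$$
The first condition gives $|\bar A_{t,ij}|\le2|S^\star_{ij}|$, so $\bar A_t\in\mathcal K$. Hence on $\mathcal E_{t-1}$ we have $\|D_{t-1}\|_F\le4F$ and $\|D_{t-1}\|_2\le4M^2/\theta$. For $t=1$ these bounds follow from the Stage I constraints.

Condition on the earlier blocks. On $\mathcal E_{t-1}$, Lemma A.1, (B.5) and Markov's inequality show that (B.7) fails with probability at most $d^{-6}$. With Lemma A.3, this proves the probability statement.

Now work on $\mathcal E_t$, and put
$$
x=\|D_{t-1}\|_F,\quad y=\|D_t\|_F,\quad z=|(I-\mathcal P)D_t|_1,\quad w=\|\mathcal P\mathcal N_t(D_{t-1})\|_F .
$$
Write $\pi(u)=\tau|u|-h(u)$. The derivative $h'$ is $\nu$-Lipschitz, vanishes at zero, and equals $\tau\operatorname{sign}(u)$ for $|u|\ge\theta/2$. By optimality of $A_t$ and feasibility of $\bar A_t$, some subgradient $Z$ of $|\cdot|_1$ at $A_t$ satisfies
$$
\langle A_t-B_t,D_t\rangle+\langle\tau Z-h'(A_t),D_t\rangle\le0 .
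$$
On the support of $S^\star$ we have $h'(\bar A_t)=\tau\operatorname{sign}(\bar A_t)$, and off the support $\bar A_t=0$. Monotonicity of the subgradient shows that the second inner product is at least $\tau z-\nu y^2$. Also
$$
A_t-B_t=D_t+(\bar A_t-\bar B_t)-(B_t-\bar B_t),\qquad\langle\bar A_t-\bar B_t,D_t\rangle\ge-\tau z/2 .
$$
It follows that
$$
(1-\nu)y^2+\tau z/2\le\langle(I-\eta\mathcal H)D_{t-1}-\eta\mathcal N_t(D_{t-1}),D_t\rangle.\tag{B.8}
$$
Let $z_j$ be the $\ell_1$ norm of column $j$ of $(I-\mathcal P)D_t=(I-\mathcal P)A_t$. Then $z_j\le2M^2/\theta$, $\sum_jz_j=z$ and $\sum_ju_j^2\le M^2x^2$. Therefore $\sum_ju_jz_j\le Cx(z/\theta)^{1/2}$. The rows are treated alike, so (B.7) gives
$$
|\langle\mathcal N_t(D_{t-1}),(I-\mathcal P)D_t\rangle|\le C\zeta(x^2+\theta z).
$$
For small $\zeta$, the term in $z$ is absorbed by the left side of (B.8). Thus
$$
(1-\nu)y^2\le\{(1-\kappa)x+w\}y+C\zeta x^2\le\tfrac12y^2+\tfrac12\{(1-\kappa)x^2+w^2/\kappa\}+C\zeta x^2 .
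$$
By Lemma A.1 with $p=2$, the expectation of $w^2$ given the earlier blocks is at most $C(k/b+s/b^2)x^2\le C\zeta^2x^2$. Since $2\nu=\kappa/4$,
$$
(1-\kappa/4)\,\mathbb E(y^2\mathbf 1_{\mathcal E_t})\le(1-\kappa+C\zeta)\,\mathbb E(x^2\mathbf 1_{\mathcal E_{t-1}}).
$$
For small $\zeta$, the factor on the right is at most $(1-\kappa/4)^2$. ∎

### B.5 Proof of Lemma A.5

Let $q'=q-m\ge m$, and choose $L_1\in\mathbb R^{m\times q'}$ with $L_1L_1^\top=K-K_0$. Let $O_1$ be Haar of order $q'$. A further independent Haar rotation takes $(K_0^{1/2},L_1O_1)+Z$ to the law $P_K$, and takes $(K_0^{1/2},0)+Z$ to $P_{K_0}$. By data processing and the Gaussian likelihood ratio formula, the integral in the lemma is at most
$$
\mathbb E\exp\langle L_1O_1,L_1\tilde O_1\rangle=\mathbb E\exp\langle L_1^\top L_1,O_1\rangle,
$$
where $\tilde O_1$ is an independent copy.

We compare $O_1$ with a $q'\times q'$ standard Gaussian matrix $\Gamma$, as in Tropp (2012). In the polar decomposition $\Gamma=O_1H$, the factors are independent, $O_1$ is Haar and $\mathbb EH=\alpha I$ for a scalar $\alpha$. Put $m_i=\mathbb E\operatorname{tr}(H^i)/q'$. Then $m_2=q'$ and $m_4=q'(2q'+1)$. Hölder's inequality gives
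$$
\alpha^2=m_1^2\ge m_2^3/m_4\ge q'/3\ge q/6.
$$
By Jensen's inequality,
$$
\mathbb E\exp\langle L_1^\top L_1,O_1\rangle\le\mathbb E\exp\langle L_1^\top L_1,\Gamma/\alpha\rangle=\exp\{\|K-K_0\|_F^2/(2\alpha^2)\}.\qquad∎
$$

### B.6 Proof of Lemma A.6

**Construction.** Let $I_J$ be the coordinate projection onto $J$, and put $G_\pm=(\mu I_J\pm G)/2\succeq0$. These matrices have rank at most $j\le q$, so there are $L_\pm\in\mathbb R^{d_1\times q}$ with $L_\pm L_\pm^\top=G_\pm$. Draw independent Haar matrices $O_\pm$, and set $B_\pm=L_\pm O_\pm$ and $B=(B_+,B_-)$. For $\sigma=\pm1$ define
$$
\Lambda_\sigma=\operatorname{diag}\{(1-\sigma\delta)I_q,(1+\sigma\delta)I_q\},\qquad
\Omega_\sigma=\begin{pmatrix}I+B\Lambda_\sigma^{-1}B^\top&-B\\-B^\top&\Lambda_\sigma\end{pmatrix}.\tag{B.9}
$$
Take $\Omega_X=\Omega_1$ and $\Omega_Y=\Omega_{-1}$, padded with an identity block. Since $\|B\|_2^2=\mu$, Assumption 1 holds when $a$ is small.

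For every value of $O_\pm$,
$$
\Omega_1-\Omega_{-1}=\operatorname{diag}(\tilde\delta G,-2\delta I_q,2\delta I_q).
$$
Pair the coordinates of the last two blocks and rotate each pair by $45$ degrees. This fixed change of variables turns those blocks into $-2\delta\Pi$ and does not affect the testing problem. We continue in the original coordinates.

**Reduction.** Under $\Omega_\sigma$, an observation $(U,V)$ satisfies
$$
U\sim N(0,I),\qquad \Lambda_\sigma^{1/2}V=\Lambda_\sigma^{-1/2}B^\top U+Z,
$$
with $Z$ standard normal and independent of $U$. Since $2\Lambda_\sigma\succeq I$, the vector $V$ can be simulated from $\sqrt2B^\top U+Z$ by rescaling and adding independent noise.

Stack the $2n$ vectors $U$ as the rows of $\mathbf U$. It suffices to treat randomized procedures based on $\mathbf U$ and $W_\pm=\sqrt2\,\mathbf UB_\pm+Z_\pm$. The law of $\mathbf U$ does not depend on $G$. Given $\mathbf U$, the pair $(W_+,W_-)$ has law $P_{K_+}\otimes P_{K_-}$, where $K_\pm=2\mathbf UG_\pm\mathbf U^\top$.

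**A common reference law.** The matrices $2G_\pm$ have trace $\mu j$, rank at most $j$ and spectral norm at most $2\mu$. Apply (D1) on a $1/4$-net of the unit sphere of $\mathbb R^{2n}$, of size at most $9^{2n}$. For each $G$, with probability at least $7/8$,
$$
\|K_\pm-\mu jI\|_2\le u:=C\mu\{(jn)^{1/2}+n\}.
$$
Call this event $\mathcal F_G$, and put $K_0=(\mu j-u)_+I$, which does not depend on $G$. There are two cases on $\mathcal F_G$.

- If $\mu j\ge u$, then $n\le j$ and $0\preceq K_\pm-K_0\preceq2uI_{2n}$.
- If $\mu j<u$, then $j\le Cn$ and $K_0=0$, while $K_\pm$ has rank at most $j$ and spectral norm at most $C\mu n$.

In both cases $K_\pm\succeq K_0$ and $\|K_\pm-K_0\|_F^2\le C\mu^2n^2j$.

Let $g_G(\mathbf U)$ be the probability that the procedure outputs $G$ when $(W_+,W_-)\sim P_{K_0}\otimes P_{K_0}$. By Lemma A.5 and Cauchy–Schwarz, its conditional success probability on $\mathcal F_G$ is at most
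$$
\exp(C\mu^2n^2j/q)\,g_G(\mathbf U)^{1/2}.
$$
Since $\sum_Gg_G(\mathbf U)\le1$, the average of $g_G(\mathbf U)^{1/2}$ over $G$ is at most $|\mathcal G|^{-1/2}$. Adding $1/8$ for the complement of $\mathcal F_G$ proves the lemma. ∎

### B.7 Proof of Lemma A.7

Take $k$ left groups of $\ell$ nodes and $k$ right groups of $\ell'$ nodes. Join each left group to each right group by an injection. This gives at least $(\ell'/e)^N$ bipartite graphs, each with the stated numbers of edges and non-isolated nodes and with degree at most $k$.

A graph is specified by $N$ choices of a right endpoint, each among $\ell'$ nodes. So at most $2^N(\ell')^{N/2}$ graphs share $N/2$ or more edges with a given one. Greedy selection yields at least $\{\sqrt{\ell'}/(2e)\}^N$ graphs that pairwise share fewer than $N/2$ edges. Since $\ell'\ge cd^{1/2}$, the size bound follows. Sign each graph using (D4). ∎

## C Proofs of Main Theorems

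### C.1 Proof of Theorem 1

Use Lemma A.1 with $W=e_ie_j^\top$ and $p=\lceil8\log d\rceil$. Markov's inequality and a union bound give $|\xi(S^\star)|_\infty\le C\epsilon_n$ with probability at least $1-d^{-6}$. Work on this event and that of Lemma A.2.

Let $D=\hat S-S^\star$. As $S^\star$ is feasible,
$$
\tfrac12Q(D)+\langle\xi(S^\star)-\mathcal H(R^\star),D\rangle\le\lambda(|S^\star|_1-|\hat S|_1)\le2\lambda s^{1/2}\|D\|_F-\lambda|D|_1 .
$$
Lemma A.2 applies to $D$, so for $\lambda\ge C\epsilon_n$,
$$
c\|D\|_F^2+\tfrac12\lambda|D|_1\le2\lambda s^{1/2}\|D\|_F+\langle\mathcal H(R^\star),D\rangle .
$$
Bounding the last term by $M^2\|R^\star\|_F\|D\|_F$ gives the first claim. Bounding it by $\rho|D|_1$ gives the second. ∎

### C.2 Proof of Theorem 2

Apply Theorem 1 to block $0$ with $\lambda=\theta$. The event $\mathcal E_0=\{\|D_0\|_F^2\le Cs\theta^2\}$ has probability at least $1-2/d^2$. Lemma A.4 gives
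$$
\mathbb E(\|D_T\|_F^2\mathbf 1_{\mathcal E_T})\le Cs\theta^2e^{-\kappa T/4}.
$$
By Markov's inequality, with the stated probability $\mathcal E_T$ holds and $\|D_T\|_F^2\le Cs\theta^2e^{-\kappa T/8}$. On $\mathcal E_T$ we have $|\bar A_T-S^\star|_\infty\le\theta/4$. A wrong sign at $(i,j)$ therefore requires $|D_{T,ij}|\ge\theta/4$. There are at most $16\|D_T\|_F^2/\theta^2$ such entries. ∎

### C.3 Proof of Theorem 3

For (a), use Theorem 1 if $n\ge C\log d$ and $s\epsilon_n^2\le F^2$. Otherwise $F^2\le Cs\epsilon_n^2$, and $\hat\Delta=0$ suffices. In either case $R^\star$ contributes at most $Cr$.

For (b), it is enough to prove the following three lower bounds separately. Each reduces to identifying a member of a separated family.

Put $m=s\wedge d$ and $k=\lceil s/d\rceil$, so that $km\le2s$. In Lemma A.7, take $\ell=1\vee\lfloor s/16\rfloor$ if $s\le d$, and $\ell=\ell'$ otherwise. Then $N\asymp s$, $2N\le s$ and $k\ell\asymp m$.

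**The term $F^2\wedge(s\log d/n)$.** Take $\Omega_Y=I$ and $\Omega_X=I+\gamma A$ for $A\in\mathcal A$, padded with zeros, where
$$
\gamma^2=c\{(F^2/s)\wedge(\log d/n)\}.
$$
Since $\gamma^2k\le2c$ and $2N\gamma^2\le F^2$, both assumptions hold for small $c$. The Kullback–Leibler divergence from the standard normal model is at most $Cn\gamma^2N\le\frac14\log|\mathcal A|$. Squared distances are at least $2N\gamma^2$, so (D3) gives the bound.

**The term $F^2\wedge(sF^2\log d/n^2)$.** If $m\le Cn$, then $F^2\le Cn$, and this term is at most a constant times the first. Otherwise $q=2k\ell$ satisfies $q\ge4n$, $2q\le m/4$ and $2N+2q\le s$. Apply Lemma A.6 with
$$
\mathcal G=\gamma\mathcal A,\qquad j=q,\qquad\mu=2\gamma\sqrt k,\qquad\delta=\frac{cF}{\sqrt m},\qquad\gamma^2=cm\Big(\frac1s\wedge\frac{\log d}{n^2}\Big).
$$
For small $c$ we have $\mu,\delta\le a$. Also $|\Delta^\star|_0=2N+2q\le s$ and
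$$
\|\Delta^\star\|_F^2=2N\tilde\delta^2\gamma^2+8\delta^2q\le C\delta^2m\le F^2 .
$$
The exponent in Lemma A.6 is at most $Cc\,s\log d\le\frac14\log|\mathcal A|$. Identification thus succeeds with probability at most $\frac18+|\mathcal A|^{-1/4}\le\frac12$. Squared distances are at least
$$
2N\tilde\delta^2\gamma^2\ge cF^2(1\wedge s\log d/n^2).
$$

**The term $r$.** Take $S^\star=0$, $\Omega_Y=I$ and $\Omega_X=I+\gamma P$, where $\gamma$ is a small constant and $P$ ranges over the projections in (D5). As $n\le d$, the divergence from the standard normal model is at most $C\gamma^2rd$. Squared distances are at least $c\gamma^2r$, and (D3) applies. ∎

### C.4 Proof of Theorem 4

**(a)** In both cases below, the candidate supports differ pairwise in more than $2N$ entries. An estimator making fewer than $N$ errors therefore identifies the true support.

Suppose first that $F\le(\log d)^{1/2}/\theta$, so $n\le2c\theta^{-2}\log d$. Take $k=\ell=N=1$ in Lemma A.7, with $\Omega_Y=I$ and $\Omega_X=I+\theta A$. The claim follows from (D3).

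Otherwise $n\le2cF(\log d)^{1/2}/\theta\le2cF^2$. Take $k=1$ and $\ell=N=\lfloor F^2/16\rfloor$. Apply Lemma A.6 with
$$
j=q=2N\ge4n,\qquad\delta=a,\qquad\mu=\theta/\tilde\delta,\qquad\mathcal G=\mu\mathcal A .
$$
The members of $\mathcal A$ are matchings, so they have spectral norm one, and $\mu\le a$ when $\theta\le a^2$. The matrix $\Delta^\star$ is a matching with $6N$ nonzero entries. Their magnitudes lie in $[\theta,1]$, so $\|\Delta^\star\|_F\le F$. The exponent in Lemma A.6 is at most
$$
C\theta^2n^2\le Cc^2F^2\log d\le\tfrac14\log|\mathcal A| .
$$
Identification therefore fails with probability at least $1/2$.

**(b)** Apply Lemma A.6 with $d_1=j=2$, $q=\lfloor d/4\rfloor$, $\delta=a$, $\mu=c(1\wedge d^{1/2}/n)$ and $\mathcal G=\{\pm\mu(e_1e_2^\top+e_2e_1^\top)\}$. For small $c$, the success probability is at most $1/8+1.05/\sqrt2<7/8$. The two values of $\Delta^\star_{12}$ are $\pm\tilde\delta\mu$. After the rotation in §B.6, each precision matrix in (B.9) has a matching as its graph once nodes 1 and 2 are removed.

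**(c)** Let $v=(1,1)^\top/\sqrt2$, and let $o$ be uniform on $\{\pm(d-2)^{-1/2}\}^{d-2}$. For a small constant $\gamma$, use the block form (B.9) with $B=\gamma vo^\top$. Take the lower right block to be $I$ for $X$ and $I+\gamma oo^\top$ for $Y$. Then
$$
S^\star=\operatorname{diag}\Big(\frac{\gamma^3}{1+\gamma}vv^\top,0\Big),\qquad R^\star=\operatorname{diag}(0,-\gamma oo^\top)
$$
have the required properties. We compare the mixture over $o$ with the model $\Sigma_X=\Sigma_Y=I$, $S^\star=R^\star=0$.

Embed $v,o$ in $\mathbb R^d$. In either group, the covariance matrix is $I+H_o$, where
$$
H_o=\alpha_1(vo^\top+ov^\top)+\alpha_2oo^\top
$$
and $\alpha_1,\alpha_2=O(\gamma)$ do not depend on $o$. For an independent copy $\tilde o$ and $t=o^\top\tilde o$,
$$
\det(I-H_oH_{\tilde o})=\det\left\{I_2-\begin{pmatrix}0&\alpha_1t\\\alpha_1&\alpha_2t\end{pmatrix}^{2}\right\}\ge1-|t|/2 ,
$$
because all entries of the squared matrix are $O(\gamma^2|t|)$. By (D3), the likelihood ratio of the mixture has second moment at most $\mathbb E(1-|t|/2)^{-n}\le\mathbb Ee^{n|t|}$. Since $t$ is an average of $d-2$ independent signs, this is at most $5/4$ for $n\le cd^{1/2}$. The total variation distance is then at most $1/4$, while the two values of $S^\star_{12}$ differ by a constant. ∎

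## D Auxiliary Results

**(D1) Gaussian quadratic forms** (see Laurent and Massart, 2000, Lemma 1). For a standard Gaussian vector $z$ and a fixed matrix $B$,
$$
\Pr\{|z^\top Bz-\operatorname{tr}B|>C(\sqrt x\,\|B\|_F+x\|B\|_2)\}\le2e^{-x}.
$$
Consequently $\|z^\top Bz-\operatorname{tr}B\|_{L^p}\le C(\sqrt p\|B\|_F+p\|B\|_2)$ for $p\ge2$. If $w_i\in[0,1]$ and $w=\sum_iw_i$, then $\Pr(\sum_iw_iz_i^2\le w/2)\le e^{-w/16}$.

**(D2) Gaussian concentration.** If $f$ is $L$-Lipschitz, each tail of $f(z)-\mathbb Ef(z)$ beyond $x$ has probability at most $e^{-x^2/(2L^2)}$. Consequently $\|f(z)\|_{L^p}\le\|f(z)\|_{L^2}+CL\sqrt p$.

**(D3) Divergences.** Suppose $m\ge16$ laws each have Kullback–Leibler divergence at most $\frac14\log m$ from a common law. By Fano's inequality, every procedure for identifying them has average error probability at least $1/2$.

For symmetric $H,\tilde H$ of spectral norm at most $1/2$, the divergence of $N\{0,(I+H)^{-1}\}$ from $N(0,I)$ is at most $C\|H\|_F^2$. The likelihood ratios of $N(0,I+H)$ and $N(0,I+\tilde H)$ with respect to $N(0,I)$ have a product whose expectation under $N(0,I)$ is $\det(I-H\tilde H)^{-1/2}$.

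**(D4) Signings** (Marcus, Spielman and Srivastava, 2015). Every bipartite graph of maximum degree at most $k$ has a signing of its edges whose signed adjacency matrix has spectral norm at most $2k^{1/2}$.

**(D5) Packing projections** (Pajor, 1998). For $1\le r\le d/2$, there are at least $e^{crd}$ orthogonal projections of rank $r$ on $\mathbb R^d$ with pairwise Frobenius distances at least $cr^{1/2}$.
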